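# Harmonic analysis on the sphere and on the one-sheeted hyperboloid: a power series viewpoint on the Froissart–Gribov theorem

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Bros and Viano [B,V] related two properties of an invariant kernel on the sphere $\mathbb S^{d-1}$: its continuation, with moderate growth, to a cut domain of the complex hyperboloid, and the interpolation of its Fourier–Legendre coefficients in a half-plane. Their proof constructs, estimates and inverts a complex Radon–Abel transformation.

We give a short proof which does without this transformation. The direct part is one application of Cauchy's theorem. For the converse, the Legendre series is regrouped into one power series and a geometrically convergent remainder. Even and odd dimensions are treated together, and half a power is gained in each direction when $d$ is odd. In the limiting case where the cut touches the sphere, we also show that boundedness at the point of contact requires a stronger hypothesis when $d\ge4$.

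## 1. INTRODUCTION AND DESCRIPTION OF THE RESULTS

The sphere $\mathbb S^{d-1}$ and the one-sheeted hyperboloid are real forms of the same complex quadric. Harmonic analysis produces a sequence of coefficients on the first, and a function holomorphic in a half-plane on the second. The theorem considered here says when this function interpolates that sequence.

Its prototype concerns Taylor series and is due to Le Roy [L] and Lindelöf [Li]; see [Be] for a recent survey. For Legendre series the interpolation formula was found by Froissart [F] and Gribov [G], and an $L^2$ equivalence was proved by Stein and Wainger [S,W] by means of the Mehler transform. Faraut and Viano [Fa,V] identified the formula with a spherical Laplace transform. The theorem in all dimensions, with bounds up to the cut, is due to Bros and Viano [B,V]. The later treatment of $d=3$ in [DM,V] also passes through the Radon–Abel transformation. The related master theorems on symmetric spaces [O,P] concern interpolants of exponential type rather than boundary values on the cut.

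An invariant "perikernel" on the quadric is, by definition, given by a function $f$ of one variable $\zeta$, the cosine of the complex angle, which is holomorphic in
$$D_\mu=\mathbb C\setminus[\cosh\mu,\infty),\qquad \mu\ge0 .$$
We call a holomorphic function in a cut plane *regular* if it has continuous boundary values from each side of the cut, end-point included. The kernel on the sphere is $\mathbf f=f|_{[-1,1]}$, and the Volterra kernel on the hyperboloid is the jump
$$\Delta f(x)=-i\,[f(x+i0)-f(x-i0)].$$

Put $\alpha=(d-2)/2$ and $\lambda=\sigma+i\nu$, and let $\omega_d$ be the area of $\mathbb S^{d-1}$ (so $\omega_1=2$). With the Legendre functions $P_\ell$ and $Q_\lambda$ in dimension $d$, recalled in section 3, the two transforms are
$$[\mathbf f]_\ell=\omega_{d-1}\int_0^\pi \mathbf f(\cos u)\,P_\ell(\cos u)\,(\sin u)^{d-2}\,du, \tag{1.1}$$
$$\mathcal L_df(\lambda)=\omega_{d-1}\int_\mu^\infty \Delta f(\cosh v)\,Q_\lambda(\cosh v)\,(\sinh v)^{d-2}\,dv. \tag{1.2}$$
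The index $\ell$ runs over $\Lambda=\{0,1,2,\dots\}$ if $d\ge3$, and over $\Lambda=\mathbb Z$ if $d=2$.

**Theorem F.G.:**

(I) *If $f$ is regular in $D_\mu$ and grows with order $m>-1$, then $\tilde F=\mathcal L_df$ is holomorphic and $O(e^{-\mu\sigma})$ for $\sigma>m$. It is the Carlsonian interpolation of the coefficients $[\mathbf f]_\ell$, $\ell\ge m$.*

(II) *Conversely, suppose that the coefficients of $\mathbf f$ have such an interpolation $\tilde F$, with suitable decay in $\nu$. Then $\mathbf f$ continues to a function $f$ in $D_\mu$ which grows with order $m$, and $\tilde F=\mathcal L_df$.*

The precise forms of (I) and (II) are theorems 1, 3 and 3′ of [B,V], which we quote with the numbering of the 1993 preprint. They correspond to our theorems 1, 2 and 2′.

Our method is to work with $f$ itself in the variable $z$ defined by
$$\zeta=\tfrac12(z+z^{-1}),\qquad |z|\ge1 .$$
Note that $|z|$ is comparable to $1+|\zeta|$, and that the cut becomes $[e^\mu,\infty)$. Part (I) is then the classical contour argument (see [CH] for an account in arbitrary dimension), completed by one uniform estimate.

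The difficulty lies in part (II). The generating function of the Gegenbauer polynomials factorizes in $z$, and this turns the Legendre series into a sum
$$T_0(z)+c(1)z^{-1}T_1(z)+c(2)z^{-2}T_2(z)+\cdots,$$
where each $T_k$ is a power series with interpolated coefficients. Lindelöf's integral continues every $T_k$. The term $T_0$ governs the growth, and the other terms are summed by a geometric majorant. The factorization and Lindelöf's integral are classical; our contribution is this way of combining them. It replaces the Radon–Abel transformation, its inversion for even and for odd $d$, and the estimates of both (§§3.4–3.7 of [B,V]).

Three further points should be mentioned.

*a) Exponents.* In (I) we obtain the decay $|\lambda|^{-\alpha}$, where [B,V] has $|\lambda|^{-\lfloor\alpha\rfloor}$. In (II) we need the weight $|\lambda|^{\alpha}$ instead of $|\lambda|^{\lceil\alpha\rceil}$, and $m>-d/2$ instead of $m>\lfloor-\alpha\rfloor$. The logarithmic gain for integer $m$ and the continuity of both mappings are retained.

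*b) The case $\mu=0$.* The continuation and its growth at infinity are obtained under the same hypotheses. The statement in [B,V] also includes boundedness at $\zeta=1$. We prove this for $d=2,3$. For $d\ge4$ it fails under those hypotheses, and we prove it with the optimal weight.

*c) Complements.* The inversion formulae in terms of $P_\lambda$ are derived in §4.3. We do not treat the other complements in [B,V], namely the convolution algebras, the Hardy space property, and the second system of inversion kernels for odd $d$.

No result of [B,V] is used. Constants $C$ may depend on $d$, $m$, $\mu$ and other fixed parameters, but not on the functions considered or on the summation indices.

## 2. THE ONE-VARIABLE PROPERTY: POWER SERIES WITH INTERPOLATED COEFFICIENTS

Fix $\mu\ge0$. Let $a$ be holomorphic for $\sigma>m$ and continuous for $\sigma\ge m$. For $p\ge0$ and $m\notin\mathbb Z$ we put
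$$G_p(\nu)=\sup_{\sigma\ge m}e^{\mu(\sigma-m)}(1+|\lambda|)^p|a(\lambda)|,\qquad N_{m,p}(a)=\int_{\mathbb R}G_p\,d\nu,\qquad w_m(r)=r^m .$$
For $m\in\mathbb Z$ we fix $\nu_0>0$, require $\varphi(\nu)=a(m+i\nu)$ to be locally absolutely continuous, and put
$$N_{m,p}(a)=\int_{\mathbb R}\big[G_p+(1+|\nu|)^p|\varphi'|\big]\,d\nu+\operatorname*{Var}_{[-\nu_0,\nu_0]}\varphi',\qquad w_m(r)=\frac{r^m}{1+\log r}.$$
In this case $N_{m,p}$ also controls $\sup|\varphi|$ and $\sup_{[-\nu_0,\nu_0]}|\varphi'|$. For integer $p$, these norms are dominated by the norms (2.35) and (2.38′) of [B,V].

The following statement is Lindelöf's theorem, essentially in the form of propositions 2 and 2′ of [B,V].

**Proposition 1:** *Let $m\in\mathbb R$ and $N=N_{m,0}(a)<\infty$. Then $|a(\ell)|\le CNe^{-\mu\ell}$ for all integers $\ell\ge m$. The series*
$$S_a(t)=\sum_{\ell\in\mathbb Z,\ \ell\ge m}a(\ell)\,t^\ell\qquad(0<|t|<e^\mu)$$
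*has a regular continuation to $\mathbb C\setminus(\{0\}\cup[e^\mu,\infty))$, and*
$$|S_a(t)|\le CN\,w_m(|t|)\qquad(|t|\ge1). \tag{2.1}$$

**Proof:**

a) *$m\notin\mathbb Z$.* For non-integer $\sigma\ge m$ and $t\notin[0,\infty)$, put
$$I_\sigma(t)=-\frac12\int_{\mathbb R}\frac{a(\lambda)(-t)^\lambda}{\sin\pi\lambda}\,d\nu,\qquad |\arg(-t)|<\pi. \tag{2.2}$$
We have $|\sin\pi\lambda|\ge|\sin\pi\sigma|\cosh\pi\nu$ and $|(-t)^\lambda|\le2|t|^\sigma\cosh\pi\nu$. By dominated convergence, $I_\sigma$ is holomorphic and has continuous boundary values on each side of $(0,\infty)$. Moreover
$$|I_\sigma(t)|\le N e^{-\mu(\sigma-m)}|t|^\sigma/|\sin\pi\sigma| . \tag{2.3}$$
Apply the residue theorem to rectangles whose horizontal sides recede along heights where $G_0\to0$. This gives
$$I_\sigma(t)-I_{\sigma'}(t)=\sum_{\sigma<\ell<\sigma'}a(\ell)\,t^\ell .$$
The choice $t=-1$, $\sigma=\max(m,\ell-\frac12)$, $\sigma'=\ell+\frac12$ yields the bound on $a(\ell)$. Letting $\sigma'\to\infty$ through half-integers yields $S_a=I_m$ for $|t|<e^\mu$. Thus $I_m$ is the required continuation, and (2.3) gives (2.1).

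b) *$m\in\mathbb Z$.* Since $|a(m)|\le CN$, case a) on the line $m+\frac12$ gives everything except (2.1). The function $a(m)e^{-\mu(\lambda-m)}(\lambda-m+1)^{-2}$ falls under case a) on the line $m-\frac12$, so its series is bounded by $CN|t|^{m-1/2}$. After subtracting it, we may assume $a(m)=0$.

Then $\varphi(\nu)/\nu=\int_0^1\varphi'(s\nu)\,ds$ has supremum and variation at most $CN$ on $[-\nu_0,\nu_0]$. In particular $I_m$ converges absolutely. It still equals $S_a$, since a small half-circle to the right of $m$ contributes $o(1)$. Writing $-t=e^{v+iu}$ with $|u|\le\pi$, we obtain
$$S_a(t)=\frac i2\,t^m\int_{\mathbb R}e^{i\nu v}\psi_u(\nu)\,d\nu,\qquad \psi_u(\nu)=\frac{\varphi(\nu)\,e^{-\nu u}}{\sinh\pi\nu}.$$
The function $\nu e^{-\nu u}/\sinh\pi\nu$ is smooth. For $|\nu|\ge\nu_0$, the function $e^{-\nu u}/\sinh\pi\nu$ and its derivative are bounded uniformly in $u$. Hence $\psi_u$ has $L^1$ norm and total variation at most $CN$. Its Fourier transform is therefore at most $CN/(1+|v|)$, which is (2.1). ∎

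## 3. LEGENDRE FUNCTIONS IN THE VARIABLE $z$

### 3.1 The polynomials: classical formulae

For a function $g$ on the segment $[z^{-1},z]$, put
$$\langle g\rangle(\zeta)=\frac{\omega_{d-2}}{\omega_{d-1}}\int_{-1}^1 g\big(\zeta+s\sqrt{\zeta^2-1}\,\big)(1-s^2)^{\alpha-1}\,ds\qquad(d\ge3),$$
and $\langle g\rangle=\frac12[g(z)+g(z^{-1})]$ if $d=2$. This mean does not depend on the sign of the square root. We use three textbook facts ([Sz], ch. IV; [A,B,R], ch. 5 and 6).

i) *Laplace's integral:* $P_\ell=\langle t^\ell\rangle$.

ii) *Abel summation.* Consider the polynomial of degree $d-2$
$$h(\lambda)=\frac{(2\lambda+d-2)\,\Gamma(\lambda+d-2)}{(d-2)!\,\Gamma(\lambda+1)},$$
and put $h_0=1$ and $h_\ell=h(\ell)$ for $\ell\ge1$. If $\mathbf f$ is integrable on the sphere, the Abel means of the series
$$\frac1{\omega_d}\sum_{\ell\ge0}h_\ell\,[\mathbf f]_\ell\,P_\ell(\zeta) \tag{3.1}$$
are the Poisson integrals of $\mathbf f$. They converge to $\mathbf f$ in $L^1(\mathbb S^{d-1})$.

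iii) *Generating function.* For $d\ge3$ one has $\alpha h_\ell P_\ell=(\ell+\alpha)C_\ell^\alpha$, where
$$\sum_{\ell\ge0} C^\alpha_\ell(\zeta)\,r^\ell=(1-2r\zeta+r^2)^{-\alpha}=(1-rz)^{-\alpha}(1-r/z)^{-\alpha}.$$
Multiplying the two binomial series gives
$$\alpha h_\ell P_\ell(\zeta)=(\ell+\alpha)\sum_{j+k=\ell}c(j)c(k)\,z^{j-k},\qquad c(\lambda)=\frac{\Gamma(\lambda+\alpha)}{\Gamma(\alpha)\Gamma(\lambda+1)}. \tag{3.2}$$

We also use Stirling's estimate: for real $x,y$, one has $\Gamma(\lambda+x)/\Gamma(\lambda+y)=O((1+|\lambda|)^{x-y})$ in each half-plane $\sigma\ge\sigma_0>-x$.

### 3.2 The second-kind function as a contour kernel

For $d\ge3$ and $\sigma>-1$, the function $Q_\lambda$ is normalized as in [B,V]:
$$\omega_{d-1}Q_\lambda(\cosh v)(\sinh v)^{d-2}=\omega_{d-2}\sinh v\int_v^\infty e^{-(\lambda+\alpha)w}(2\cosh w-2\cosh v)^{\alpha-1}\,dw. \tag{3.3}$$
Denote this quantity by $q_\lambda(z)$, where $z=e^v$. The substitutions $t=e^{-w}$ and $t=s/z$ give, with $y=z^{-2}$,
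$$q_\lambda(z)=\frac{\omega_{d-2}}2\,(z-z^{-1})\int_0^{1/z}t^\lambda(1-tz)^{\alpha-1}(1-t/z)^{\alpha-1}\,dt, \tag{3.4}$$
$$q_\lambda(z)=\frac{\omega_{d-2}}2\,z^{-\lambda}\int_0^1s^\lambda(1-s)^{\alpha-1}\,(1-y)(1-sy)^{\alpha-1}\,ds. \tag{3.5}$$
For $\lambda=\ell\in\Lambda$, formula (3.5), with principal powers, defines $q_\ell(z)$ for all $|z|\ge1$. For $d=2$ the kernel of (1.2) is $q_\lambda(z)=z^{-\lambda}$.

**Proposition 2:**

i) *Let $m>-1$ (any real $m$ if $d=2$). For $\sigma\ge m$ and $v>0$,*
$$|q_\lambda(e^v)|\le C(1+|\lambda|)^{-\alpha}e^{-\sigma v}.$$

ii) *For $\ell\in\Lambda$, the function $q_\ell$ is holomorphic for $|z|>1$, continuous for $|z|\ge1$, and $O(|z|^{-\ell})$. For $0<u<\pi$,*
$$q_\ell(e^{iu})+q_\ell(e^{-iu})=\omega_{d-1}P_\ell(\cos u)(\sin u)^{d-2}. \tag{3.6}$$

**Proof:** The case $d=2$ is immediate. Let $d\ge3$.

i) Expand $(1-sy)^{\alpha-1}$ in (3.5). Its binomial coefficients are bounded. Since $B(x+1,\alpha)=\frac{x}{x+\alpha}B(x,\alpha)$, the resulting beta integrals satisfy
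$$|B(\lambda+1+j,\alpha)|\le|B(\lambda+1,\alpha)|\le C(1+|\lambda|)^{-\alpha}\qquad(j\ge0).$$
The claim follows because $(1-y)\sum_j y^j=1$.

ii) For $|y|\le1$ we have $|1-y|\le|1-sy|+(1-s)\le2|1-sy|$. So the factor $(1-y)(1-sy)^{\alpha-1}$ in (3.5) is uniformly bounded, which gives the first three assertions.

By (3.4) and Cauchy's theorem in the triangle with vertices $0,e^{\pm iu}$, the left side of (3.6) equals
$$-i\,\omega_{d-2}\sin u\int_{e^{-iu}}^{e^{iu}}t^\ell(1-2t\cos u+t^2)^{\alpha-1}\,dt .$$
On the chord $t=\cos u+is\sin u$, one has $1-2t\cos u+t^2=(1-s^2)\sin^2u$. Laplace's integral now gives (3.6). ∎

## 4. HARMONIC ANALYSIS IN THE CUT PLANE

### 4.1 The "theorem F.G.", part I: from the jump to the coefficients

Let $M_f(v)$ be the supremum of $|f|$ on the ellipse $|z|=e^v$, and put
$$\|f\|_m=\int_0^\infty e^{-mv}M_f(v)\,dv .$$
We use Carlson's theorem [Bo] in its simplest form: a bounded holomorphic function in a right half-plane which vanishes at all large integers is zero.

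**Theorem 1:** *Let $\mu\ge0$ and $m>-1$ (any real $m$ if $d=2$). Let $f$ be regular in $D_\mu$, with $\|f\|_m<\infty$. Then $\tilde F=\mathcal L_df$ is holomorphic for $\sigma>m$ and continuous for $\sigma\ge m$, and*

i) $|\tilde F(\lambda)|\le C\|f\|_m\,(1+|\lambda|)^{-\alpha}e^{-\mu(\sigma-m)}$;

ii) $\tilde F(\ell)=[\mathbf f]_\ell$ *for all $\ell\in\Lambda$ with $\ell\ge m$.*

*In particular, $\tilde F$ is the unique Carlsonian interpolation of these coefficients.*

**Proof:** We have $\tilde F(\lambda)=\int_\mu^\infty\Delta f(\cosh v)\,q_\lambda(e^v)\,dv$ and $|\Delta f(\cosh v)|\le2M_f(v)$. So proposition 2 i) gives holomorphy, continuity and i).

For ii), apply Cauchy's theorem to $g(w)=f(\cosh w)\,q_\ell(e^w)$ in the rectangle $0<\operatorname{Re}w<V$, $0<\operatorname{Im}w<2\pi$, with $V>\mu$. Since $g$ extends continuously to the boundary,
$$\int_0^{2\pi}g(iu)\,du=\int_\mu^V\Delta f(\cosh v)\,q_\ell(e^v)\,dv+\int_0^{2\pi}g(V+iu)\,du .$$
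By (3.6), the left side is $[\mathbf f]_\ell$. The last term is $O(e^{-mV}M_f(V))$, which tends to zero along some sequence $V\to\infty$. ∎

**Remark:** For $d\ge3$, inserting (3.3) in (1.2) and using Fubini's theorem shows that $\tilde F$ is the ordinary Laplace transform of
$$w\mapsto\omega_{d-2}\,e^{-\alpha w}\int_0^w\Delta f(\cosh v)(2\cosh w-2\cosh v)^{\alpha-1}\sinh v\,dv .$$
This is the horocyclic definition of the spherical Laplace transform adopted in [B,V].

### 4.2 The "theorem F.G.", part II: from the coefficients to the cut plane

In the rest of the paper we assume the following:

- $m>-d/2$ (any real $m$ if $d=2$);
- $\mathbf f$ is integrable on the sphere;
- $N_{m,\alpha}(\tilde F)<\infty$, and $\tilde F(\ell)=[\mathbf f]_\ell$ for all $\ell\in\Lambda$ with $\ell\ge m$.

We put
$$A=N_{m,\alpha}(\tilde F)+\sum_{0\le\ell<m}|[\mathbf f]_\ell| .$$
By proposition 1,
$$|[\mathbf f]_\ell|\le CA\,e^{-\mu|\ell|}\qquad(\ell\in\Lambda). \tag{4.1}$$

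**Theorem 2:** *Let $\mu>0$. Then $\mathbf f$ agrees almost everywhere with a function $f$ which is regular in $D_\mu$, and*

i) $|f(\zeta)|\le CA\,w_m(|z|)$ *in $D_\mu$;*

ii) $\tilde F=\mathcal L_df$ *for $\sigma>\max(m,-1)$ (for $\sigma>m$ if $d=2$).*

**Proof:** We take $d\ge3$ in steps a) to d).

a) *Regrouping.* By (4.1) and (3.2), the series (3.1) converges locally uniformly inside the ellipse $|z|=e^\mu$. Its sum $f$ is holomorphic there, and equals $\mathbf f$ almost everywhere on $[-1,1]$.

Let $\Pi$ be the sum of the terms with $\ell<m$. It is a polynomial of degree less than $m$, so it satisfies i). Insert (3.2) in the remaining terms. The double series converges absolutely for $1<|z|<e^\mu$, and therefore
$$\alpha\omega_d\,(f-\Pi)(\zeta)=\sum_{k\ge0}c(k)\,z^{-k}\,T_k(z), \tag{4.2}$$
where
$$T_k(z)=\sum_{j\ge\max(0,\,m-k)}b_k(j)\,z^j,\qquad b_k(\lambda)=c(\lambda)\,(\lambda+k+\alpha)\,\tilde F(\lambda+k).$$

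b) *The term $k=0$.* Here
$$b_0(\lambda)=\frac{\Gamma(\lambda+\alpha+1)}{\Gamma(\alpha)\Gamma(\lambda+1)}\,\tilde F(\lambda).$$
The quotient is holomorphic for $\sigma>-\alpha-1=-d/2$, and vanishes at the negative integers of this half-plane. Thus $T_0=S_{b_0}$. By the estimates of Stirling and Cauchy, the quotient and its derivative are $O((1+|\lambda|)^\alpha)$ for $\sigma\ge m$. Hence $N_{m,0}(b_0)\le CA$. By proposition 1, $T_0$ is regular in $\mathbb C\setminus[e^\mu,\infty)$, and
$$|T_0(z)|\le CA\,w_m(|z|)\qquad(|z|\ge1). \tag{4.3}$$

c) *The terms $k\ge1$.* Since $m>-\alpha-1$, we can fix a non-integer $n$ with
$$\max(m,-\alpha)<n<m+1 .$$
For $\sigma\ge n$, the function $c(\lambda)$ is holomorphic, is $O((1+|\lambda|)^{\alpha-1})$, and vanishes at the negative integers. Consequently
$$|b_k(\lambda)|\le Ck\,(1+|\lambda|)^\alpha|\tilde F(\lambda+k)|\le Ck^{\alpha+1}(1+|\lambda+k|)^\alpha|\tilde F(\lambda+k)| ,$$
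so that $N_{n,0}(b_k)\le CAk^{\alpha+1}$.

Proposition 1, on the line $n$, now applies to the terms of $T_k$ with $j>n$. The finitely many terms with $j<n$ have coefficients at most $CAk$, by (4.1). Thus $T_k$ is regular in $\mathbb C\setminus[e^\mu,\infty)$, and
$$|T_k(z)|\le CA\,k^{\alpha+1}|z|^n\qquad(|z|\ge1). \tag{4.4}$$

d) *Summation.* Fix $\rho>1$. For $|z|\ge\rho$, the terms $k\ge1$ of (4.2) are majorized by
$$CA\sum_{k\ge1}k^{2\alpha}|z|^{n-k}\le C_\rho A\,|z|^{n-1},$$
and $n-1<m$. So (4.2) converges uniformly on bounded subsets of $|z|\ge\rho$, up to both sides of the cut, and its sum satisfies i) there.

Take $\rho=e^{\mu/2}$. We obtain a regular continuation of $f$ to $D_\mu$. The bound i) inside the ellipse $|z|=\rho$ follows from the maximum principle.

e) *The case $d=2$.* Formula (4.2) is replaced by
$$2\pi f(\zeta)=\sum_{\ell\in\mathbb Z}[\mathbf f]_\ell\, z^\ell=S_{\tilde F}(z)+\sum_{\ell<m}[\mathbf f]_\ell\, z^\ell . \tag{4.5}$$
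The last sum is holomorphic for $|z|>1$, and is at most $C_\rho A|z|^{\lceil m\rceil-1}$ for $|z|\ge\rho$. We conclude by proposition 1, as in d).

f) *Identification.* By i), $\|f\|_{m'}<\infty$ for every $m'>m$. Theorem 1 applies to each such $m'$, provided $m'>-1$ when $d\ge3$. Then $\tilde F-\mathcal L_df$ vanishes at the large integers. It is bounded for $\sigma\ge m'$, since $N_{m,0}(\tilde F)<\infty$ bounds $\tilde F$ there by the mean value property on discs. Carlson's theorem gives ii). ∎

When $\mu=0$ there is no ellipse of convergence. We replace it by Laplace's integral, which Nehari [N] used in the same way to locate the singularities of Legendre series.

**Theorem 2′:** *Let $\mu=0$.*

a) *The function $\mathbf f$ agrees almost everywhere with a function $f$ holomorphic in $D_0$. This function has continuous boundary values on both sides of $(1,\infty)$, and satisfies i) of theorem 2 in each region $|z|\ge\rho>1$. If $f$ has a finite limit at $1$, then ii) holds.*

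b) *If $N_{m,d-2}(\tilde F)<\infty$, all the conclusions of theorem 2 hold, with this norm in the definition of $A$.*

**Proof:**

a) Put
$$H(t)=\frac1{\omega_d}\sum_{\ell\ge0}h_\ell\,[\mathbf f]_\ell\,t^\ell .$$
Up to finitely many monomials, $\omega_dH$ equals $h(t\,d/dt)S_{\tilde F}$. So $H$ is holomorphic in $\mathbb C\setminus[1,\infty)$.

For $\zeta\in D_0$, the segment $[z^{-1},z]$ avoids $[1,\infty)$. Indeed, either $z<0$, or $z=e^{v+iu}$ is not real and the segment meets the real axis only at $\cos u/\cosh v$. Hence the functions
$$f_r=\langle H(r\,\cdot)\rangle,\qquad 0<r\le1,$$
are holomorphic in $D_0$, and $f_r\to f:=f_1$ pointwise as $r\to1$. For $r<1$, Laplace's integral identifies $f_r$ on $[-1,1]$ with the Abel mean of (3.1). Thus $f=\mathbf f$ almost everywhere there.

For $d=2$, the identity $f=\langle H\rangle$ says that $2\pi f$ equals the last member of (4.5).

Let $d\ge3$. Steps b) and c) of the previous proof did not use $\mu>0$. By the maximum principle, (4.4) also bounds $T_k$ by $CAk^{\alpha+1}$ in the unit disc. For $r<1$, the regrouping of step a) gives
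$$\alpha\omega_d\,(f_r-\Pi_r)(\zeta)=\sum_{k\ge0}c(k)\,(r/z)^k\,T_k(rz),$$
where $\Pi_r$ is the Abel mean of $\Pi$. This holds for $1<|z|<1/r$, and then by analytic continuation for all $|z|>1$ off the cut. Letting $r\to1$ gives (4.2) by dominated convergence.

Steps d) and e) now give the boundary values and the bound for $|z|\ge\rho$. If $f$ has a finite limit at $1$, it is regular, and step f) applies.

b) Proposition 1 now applies to $h\tilde F$. So $H$ is regular, and $|H(t)|\le CA$ for $|t|\le2$. Therefore $f=\langle H\rangle$ is bounded by $CA$ for $|z|\le2$, and tends to $H(1)$ as $\zeta\to1$. We conclude by a). ∎

**Remarks:**

i) If $[\mathbf f]_\ell=0$ for $0\le\ell<m$, then $A$ is the norm of $\tilde F$. The bound i) is then the continuity estimate of theorem 5 a), b) of [B,V].

ii) For $d=2,3$ one has $d-2=\lceil\alpha\rceil$, so theorem 2′ b) needs no more than the hypothesis of [B,V].

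iii) For $d\ge4$, the exponent $d-2$ in theorem 2′ b) cannot be lowered. Take $m=-\frac12$ and $\tilde F(\lambda)=(\lambda+2)^{1-d}$. Then $N_{m,p}(\tilde F)<\infty$ for all $p<d-2$, in particular for $p=\lceil\alpha\rceil$. The additional condition (2.20′) of [B,V] also holds.

Since $\sum h_\ell\tilde F(\ell)^2<\infty$, the numbers $\tilde F(\ell)$ are the coefficients of some $\mathbf f\in L^2(\mathbb S^{d-1})$. But $\sum h_\ell\tilde F(\ell)=\infty$, so the Poisson integrals of $\mathbf f$ are unbounded at $\zeta=1$, and $\mathbf f$ is unbounded. Theorem 3 of [B,V] therefore needs a correction at that point when $\mu=0$ and $d\ge4$.

### 4.3 Complements on the inversion formulae

The proof of the theorem F.G. is complete. We add the formulae which recover $f$ and $\Delta f$ from $\tilde F$.

For $|\operatorname{Re}\theta|<\pi$, the first-kind function is $P_\lambda(\cos\theta)=\cos\lambda\theta$ if $d=2$. For $d\ge3$ it is given by Mehler's integral
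$$P_\lambda(\cos\theta)=\frac{\omega_{d-2}}{\omega_{d-1}}(\sin\theta)^{1-2\alpha}\int_{-\theta}^{\theta}e^{i(\lambda+\alpha)\tau}(2\cos\tau-2\cos\theta)^{\alpha-1}\,d\tau .$$
The substitution $t=e^{i\tau}$ gives $P_\lambda(\zeta)=\langle t^\lambda\rangle(\zeta)$ for $\operatorname{Re}\zeta>0$. In vertical strips of the $\lambda$-plane one has
$$P_\lambda(\cos\theta)=O\big(e^{|\nu\operatorname{Re}\theta|}\big),\qquad P_\lambda(\cosh v)=O\big((1+|\nu|)^{-\alpha}\big). \tag{4.6}$$
The first bound is read off the integral, and is locally uniform in $\theta$. The second, for fixed $v>0$, is the standard decay of a Fourier integral with end-point singularities of exponent $\alpha-1$ ([E], §2.8).

**Theorem 3:** *Under the assumptions of §4.2, let $\mu\ge0$ and $m>-(d-1)/2$ ($m>0$ if $d=2$). Then, with $\lambda=m+i\nu$, for $\zeta\in D_0$ and $v>0$,*
$$f(\zeta)=\Pi(\zeta)-\frac1{2\omega_d}\int_{\mathbb R}\frac{\tilde F(\lambda)h(\lambda)P_\lambda(-\zeta)}{\sin\pi\lambda}\,d\nu, \tag{4.7}$$
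$$\Delta f(\cosh v)=\frac1{\omega_d}\int_{\mathbb R}\tilde F(\lambda)h(\lambda)P_\lambda(\cosh v)\,d\nu. \tag{4.8}$$
*For integer $m$, the integral in (4.7) is the limit, as $\varepsilon\downarrow0$, of the integral with denominator $\sin\pi(\lambda-\varepsilon)$.*

**Proof:** Let first $m\notin\mathbb Z$. The polynomial $h$ vanishes at the negative integers greater than $m$. Applying $h(t\,d/dt)$ to (2.2) therefore gives, for $t\notin[0,\infty)$,
$$\omega_dH(t)=\sum_{0\le\ell<m}h_\ell[\mathbf f]_\ell\, t^\ell-\frac12\int_{\mathbb R}\frac{\tilde F(\lambda)h(\lambda)(-t)^\lambda}{\sin\pi\lambda}\,d\nu . \tag{4.9}$$
The identity $f=\langle H\rangle$ holds for every $\mu\ge0$. Taking the mean of (4.9) thus gives (4.7) for $\operatorname{Re}\zeta<0$. By (4.6), both sides of (4.7) are holomorphic in $D_0$, so they agree there.

For (4.8), suppose at first that $N_{m,d-2}(\tilde F)<\infty$. Then (4.9) converges up to the positive axis, where it gives
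$$\omega_d\,\Delta H(t)=\int_{\mathbb R}\tilde F(\lambda)h(\lambda)\,t^\lambda\,d\nu .$$
Let $u\to\pm0$. The point $\cosh(v+iu)+s\sinh(v+iu)$ approaches the real axis from the side $\pm$ if $s>-\tanh v$. Otherwise it tends to a point of $(0,1)$, where $H$ has no jump. Hence $\Delta f=\langle\Delta H\rangle$, which is (4.8).

In general, apply this to $(1+\varepsilon(\lambda-m))^{-d}\tilde F(\lambda)$, keeping the coefficients with $\ell<m$. The corresponding series (3.1) converges uniformly on $[-1,1]$. As $\varepsilon\to0$, the right side of (4.8) converges by (4.6). On the left, the boundary values of each $T_k$ converge by dominated convergence in (2.2), and the bound (4.4) is uniform in $\varepsilon$. So (4.8) passes to the limit.

For integer $m$, write both formulae on the line $m+\frac12$ and shift it back to $m$, as (4.6) permits. No pole is crossed in (4.8). In (4.7), with denominator $\sin\pi(\lambda-\varepsilon)$, the contribution of the pole $m+\varepsilon$ tends to $\omega_d^{-1}h(m)\tilde F(m)P_m(\zeta)$. This is the term by which the two polynomials $\Pi$ differ. ∎
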